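\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{mainthm*}{Selection Theorem}

\DeclareMathOperator{\dive}{div}
\renewcommand{\b}{\bm b}
\newcommand{\X}{\bm X}
\newcommand{\Sb}{\mathsf S}
\newcommand{\Cm}{\mathcal C}
\newcommand{\uL}{u^{\mathsf L}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\de}{\,\mathrm d}
\numberwithin{equation}{section}

\title[A resolvent proof of the selection theorem]{On the vanishing viscosity
limit for rough transport: a resolvent proof of the selection theorem}
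\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that vanishing viscosity selects the Lagrangian solution
of the transport equation, for every divergence-free field in $L^1_tW^{1,1}_x$
and every datum in $L^1$. The same proof yields the logarithmic rates of
Bonicatto, Ciampa and Crippa. We pair the viscous and the inviscid solution
through the resolvent $(I-s\Delta)^{-1}$, integrate by parts, and average over
$s$. The resulting bound is explicit, and it holds in $W^{1,1}$ with no further
integrability of the field.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to compare, by a direct computation, the solutions of
\begin{equation}\label{eq:VV}\tag{VV}
\begin{cases}
\partial_t v_\e+\dive(v_\e\b)=\e\Delta v_\e & \text{in }(0,T)\times\T^d,\\
v_\e|_{t=0}=v_0^\e & \text{in }\T^d,
\end{cases}
\end{equation}
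with those of
\begin{equation}\label{eq:TE}\tag{TE}
\begin{cases}
\partial_t u+\dive(u\b)=0 & \text{in }(0,T)\times\T^d,\\
u|_{t=0}=u_0 & \text{in }\T^d,
\end{cases}
\end{equation}
when $\b$ is a divergence-free Sobolev vector field.

\subsection*{The selection problem}
In classes of low integrability, \eqref{eq:TE} may have many distributional
solutions \cite{MS}. There is always a distinguished candidate, the
\emph{Lagrangian solution} $\uL$, obtained by carrying $u_0$ along the flow of
$\b$. It is the one that diffusion selects.

\begin{mainthm*}[\cite{DPL,BCC}]
Assume that $\b\in L^1_tW^{1,1}_x$ and $\dive\b=0$. If $u_0\in L^1$ and the
bounded data $v_0^\e$ tend to $u_0$ in $L^1$, then the solutions
$v_\e\in L^\infty_tL^\infty_x\cap L^2_tH^1_x$ of \eqref{eq:VV} tend to $\uL$ in
$C_tL^1_x$.
\end{mainthm*}

The main result of Bonicatto, Ciampa and Crippa \cite{BCC} is this statement
together with rates of convergence. We prove both. For instance, if $u_0$ is
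bounded and $\b\in L^1_tW^{1,p}_x$ with $p>1$, we obtain for all $\e\in(0,1)$
\[
\|v_\e-\uL\|_{C_tL^1_x}\le\|v_0^\e-u_0\|_{L^1}+C_d\,\omega(\e^{1/4})
+4\|u_0\|_{L^\infty}\frac{T+4\pi p'\|\nabla\b\|_{L^1_tL^p_x}}{|\ln\e|},
\]
where $\omega$ is the $L^1$ modulus of continuity of $u_0$.
Proposition~\ref{prop:rate} also gives an explicit bound under the bare
assumptions of the Selection Theorem.

\subsection*{Earlier proofs}
The qualitative argument goes back to DiPerna and Lions
\cite[Theorem IV.1]{DPL} and is carried out in \cite[Appendix A]{BCC}. One
extracts a weak limit, identifies it by the uniqueness theory built on the
commutator lemma, and then shows that the convergence is strong and uniform in
time. This gives no rate. The rates in \cite{BCC} come from a second proof,
which extends the estimates of Crippa and De Lellis \cite{CDL} to stochastic
flows. It uses strong solutions of SDEs with Sobolev drift, It\^o's formula,
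maximal functions and, when $p=1$, interpolation in weak Lebesgue spaces under
the extra assumption $\b\in L^q_{t,x}$, $q>1$.

For fields with better than $L^1$ gradient, rates have also been derived from
propagation of logarithmic regularity, by Bru\`e and Nguyen \cite{BN} and by
Meyer and Seis \cite{MeS}, and from Christ--Journ\'e singular integral
estimates, by Huysmans and Said \cite{HS}. Quantitative weak stability for
transport by $BV$ fields is the subject of \cite{HS2}.

\subsection*{The resolvent argument}
By linearity it suffices to treat a common datum with values $\pm1$. With
$R_s=(I-s\Delta)^{-1}$ we then have, for \emph{every} $s>0$,
\[
\|v_\e-\uL\|_{L^1}=1-\langle\uL,v_\e\rangle
\le2\big(1-\langle\uL,R_sv_\e\rangle\big).
\]
The drift contributes to the time derivative of $\langle\uL,R_sv_\e\rangle$
exactly
\[
2s\int_{\T^d}\Sb\,\nabla R_s\uL\cdot\nabla R_sv_\e\de x,
\]
where $\Sb$ is the symmetric part of $\nabla\b$. Average over
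$s\in[\e,\sqrt\e]$ with respect to $\mathrm ds/s$. The weight that multiplies
$\Sb$ is then at most $1$ pointwise, and its integral is at most $2/|\ln\e|$ by
Plancherel's theorem. Since $\Sb$ is integrable, this term tends to zero.

The proof uses no stochastic flows, no maximal functions and no extraction of a
limit as $\e\to0$. It does not use the commutator lemma or any uniqueness
theorem for the two PDEs: uniqueness of bounded solutions comes out of the same
computation. From \cite{DPL} we take only the flow, which is needed to define
$\uL$.

\subsubsection*{Origin of the ideas}
The closest work is that of Bru\`e, Colombo, De Philippis and Johansson
\cite{BCDJ}. They integrate the heat semigroup commutator of Ambrosio and
Trevisan \cite{AT} against $\mathrm ds/s$, bound the result by $|\Sb|$ times two
square functions, and deduce propagation of regularity for $p>1$ and for
gradients in the Hardy space. Lemma~\ref{lem:key} is a resolvent counterpart of
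their estimate. The integration by parts that produces $\Sb$ is classical; it
underlies \cite{AT} and the evolution of the $\dot H^{-1}$ mixing norm in
\cite{LTD}. Logarithmic averages over scales appear in \cite{BJ,Leger,HS}, and a
slowly varying frequency cutoff is used in \cite{DF} to prove conservation of
energy. Two-valued data are exploited in a related way in \cite{HSSS}, and the
splitting of an $L^1$ gradient into a small part and a more integrable part is
used in \cite{BC,BCC}.

The simplification comes from two choices. With the resolvent, the commutator is
a single product of gradients, and its $L^1$ and $L^\infty$ bounds are enough
for $p=1$. With the mixed pairing $\langle\uL,R_sv_\e\rangle$, the strong
distance is controlled directly, so no regularity has to be propagated.

\medskip
Sections~\ref{sec:prelim} and~\ref{sec:setup} fix the setting. The Selection
Theorem is proved in Section~\ref{sec:proof}, and the rates are read off in
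Section~\ref{sec:rates}. The rate for $p>1$ uses one square function bound of
classical type, which we prove in the Appendix.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Notation}
The torus $\T^d=\R^d/\Z^d$ has measure one and geodesic distance $\mathsf d$.
Functions are real-valued, $\langle f,g\rangle:=\int_{\T^d}fg\de x$,
$a^+:=\max\{a,0\}$, and $p'$ is the exponent conjugate to $p$. From now on
\[
\b\in L^1((0,T);W^{1,1}(\T^d;\R^d)),\qquad\dive\b=0,\qquad
\Sb:=\tfrac12(\nabla\b+\nabla\b^{\top}),
\]
and $|\Sb|$ is the operator norm. For $0<\alpha<1$ we use the probability
measure
\[
\mathrm d\mu_\alpha(s):=\frac{2}{|\ln\alpha|}\,
\mathbf 1_{[\alpha,\sqrt\alpha]}(s)\,\frac{\mathrm ds}{s}.
\]

\subsection{The resolvent}
Let $P_t=e^{t\Delta}$ be the convolution, over $\R^d$, with the Gaussian
$\Gamma_t(z)=(4\pi t)^{-d/2}e^{-|z|^2/4t}$. For $s>0$ set
\begin{equation}\label{eq:R}
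R_s:=(I-s\Delta)^{-1}=\int_0^\infty e^{-r}P_{rs}\de r.
\end{equation}
This is the Fourier multiplier with symbol $(1+4\pi^2s|k|^2)^{-1}$, which lies
in $(0,1]$ and increases to $1$ as $s\downarrow0$. In particular $R_s$ maps
$L^2$ into $H^2$, $R_sf\to f$ in $L^2$ as $s\downarrow0$, and
\begin{equation}\label{eq:contr}
2R_s-I\quad\text{and}\quad s\Delta R_s=R_s-I\quad
\text{have norm at most $1$ on $L^2$}.
\end{equation}

\begin{lem}\label{lem:R}
If $|f|\le1$, then
\[
\|\nabla R_sf\|_{L^\infty}\le s^{-1/2}
\qquad\text{and}\qquad
\int_0^\infty\|\nabla R_sf\|_{L^2}^2\de s\le1.
\]
\end{lem}

\begin{proof}
For a unit vector $\xi$ we have
$\|\xi\cdot\nabla\Gamma_t\|_{L^1(\R^d)}=(\pi t)^{-1/2}$. Hence \eqref{eq:R}
gives $|\nabla R_sf|\le\int_0^\infty e^{-r}(\pi rs)^{-1/2}\de r=s^{-1/2}$. The
second bound follows from Plancherel's theorem, because
$\int_0^\infty m(1+sm)^{-2}\de s=1$ for every $m>0$.
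\end{proof}

\section{Bounded solutions. Setup of the vanishing viscosity scheme}
\label{sec:setup}

\begin{defn}[Bounded solution]
A \emph{bounded solution with viscosity $\e\ge0$} is a bounded, weakly$^*$
continuous map $w\colon[0,T]\to L^\infty(\T^d)$ such that
\begin{equation}\label{eq:weak}
\langle w(t),\varphi\rangle=\langle w(0),\varphi\rangle
+\int_0^t\langle w,\b\cdot\nabla\varphi+\e\Delta\varphi\rangle\de\tau
\end{equation}
for all $t\in[0,T]$ and $\varphi\in C^\infty(\T^d)$.
\end{defn}

As usual, every distributional solution in $L^\infty((0,T)\times\T^d)$ has a
representative of this form.

\subsection{The Lagrangian solution}
By \cite{DPL}, the field $\b$ has a unique \emph{regular Lagrangian flow}
$\X_t\colon\T^d\to\T^d$. For a.e.\ $x$ the curve $t\mapsto\X_t(x)$ is an
absolutely continuous integral curve of $\b$ starting at $x$, and each $\X_t$ is
measure preserving and invertible up to null sets. For $u_0\in L^1$ the
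\emph{Lagrangian solution} is
\[
\uL(t)=U_tu_0:=u_0\circ\X_t^{-1}.
\]
The map $U_t$ is a linear isometry of every $L^q$. If $u_0$ is bounded, the
chain rule applied to
$\langle\uL(t),\varphi\rangle=\langle u_0,\varphi\circ\X_t\rangle$ shows that
$\uL$ is a bounded solution with viscosity $0$.

\subsection{The viscous solutions}
For $\e>0$ and $v_0\in L^\infty$ there is a bounded solution $v$ with viscosity
$\e$ and datum $v_0$ such that
\begin{equation}\label{eq:max}
\|v(t)\|_{L^q}\le\|v_0\|_{L^q}\qquad\text{for }t\in[0,T],\ 1\le q\le\infty.
\end{equation}
Indeed, after mollifying $\b$ and $v_0$, the classical solutions satisfy
\eqref{eq:max}. The mollified fields converge in $L^1_{t,x}$, so the equation
and the bounds pass to a weak$^*$ limit.

This solution is unique among bounded solutions and belongs to
$C_tL^2_x\cap L^2_tH^1_x$. Such facts are known (see \cite{LBL}), but we shall
obtain them in Corollary~\ref{cor:energy}.

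\section{A resolvent approach to the vanishing viscosity scheme}
\label{sec:proof}

The regularity of $\b$ enters through the following computation.

\begin{lem}\label{lem:key}
Let $u,v$ be bounded solutions with viscosities $\e_1,\e_2\ge0$ and with
$|u|,|v|\le1$. For all $s>0$ and $t\in[0,T]$,
\begin{equation}\label{eq:identity}
\langle u(t),R_sv(t)\rangle=\langle u(0),R_sv(0)\rangle
+(\e_1+\e_2)\int_0^t\langle u,\Delta R_sv\rangle\de\tau+2\,\Cm_s(t),
\end{equation}
where
\[
\Cm_s(t):=s\int_0^t\!\int_{\T^d}\Sb\,\nabla R_su\cdot\nabla R_sv\de x\de\tau.
\]
Moreover, for all $\alpha\in(0,1)$ and $\lambda\ge0$,
\begin{equation}\label{eq:average}
\int|\Cm_s(t)|\de\mu_\alpha(s)\le
\frac{2\lambda T}{|\ln\alpha|}+\|(|\Sb|-\lambda)^+\|_{L^1_{t,x}}.
\end{equation}
In particular, this average tends to $0$ as $\alpha\to0$, uniformly in $t$, $u$
and $v$.
\end{lem}

\begin{proof}
{\bf\emph{Step 1. The product rule.}}
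By \eqref{eq:weak}, the $k$-th Fourier coefficients of $u$ and $v$ are
absolutely continuous in time, with derivatives bounded by
$C(1+|k|^2)(1+\|\b(t)\|_{L^1})$. For $h>0$ the symbol of $K=P_hR_s$ decays
rapidly, so Parseval's series for $\langle u,Kv\rangle$ can be differentiated
term by term:
\[
\frac{\mathrm d}{\mathrm dt}\langle u,Kv\rangle
=\langle u,\b\cdot\nabla Kv\rangle+\langle v,\b\cdot\nabla Ku\rangle
+(\e_1+\e_2)\langle u,\Delta Kv\rangle.
\]
Integrate in time and let $h\to0$. The functions $\nabla R_su$, $\nabla R_sv$
and $\Delta R_sv$ are bounded, so by dominated convergence the integrated
formula also holds for $K=R_s$.

{\bf\emph{Step 2. Integration by parts.}}
Fix a time at which $\b\in W^{1,1}$, and put $f=R_su$ and $g=R_sv$. To obtain
\eqref{eq:identity} we must show that
\begin{equation}\label{eq:ibp}
\langle u,\b\cdot\nabla g\rangle+\langle v,\b\cdot\nabla f\rangle
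=2s\int_{\T^d}\Sb\,\nabla f\cdot\nabla g\de x.
\end{equation}
Since $u,v,\nabla f,\nabla g$ are bounded, both sides are continuous in
$\b\in W^{1,1}$. Keeping $u$ and $v$ fixed, we may therefore take $\b$ smooth
and divergence-free. Now $u=f-s\Delta f$ and $v=g-s\Delta g$ with $f,g\in H^2$,
so the left-hand side equals
\begin{multline*}
\int_{\T^d}\Big[\b\cdot\nabla(fg)+s\nabla f\cdot\nabla(\b\cdot\nabla g)
+s\nabla g\cdot\nabla(\b\cdot\nabla f)\Big]\de x\\
=\int_{\T^d}\b\cdot\nabla\big(fg+s\nabla f\cdot\nabla g\big)\de x
+2s\int_{\T^d}\Sb\,\nabla f\cdot\nabla g\de x.
\end{multline*}
The first integral in the last line vanishes because $\dive\b=0$. This proves
\eqref{eq:ibp}.

{\bf\emph{Step 3. Averaging over $s$.}}
By Tonelli's theorem,
\begin{equation}\label{eq:H}
\int|\Cm_s(t)|\de\mu_\alpha\le\int_0^T\!\!\int_{\T^d}|\Sb|\,H\de x\de\tau,
\qquad
H:=\frac{2}{|\ln\alpha|}\int_\alpha^{\sqrt\alpha}
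|\nabla R_su|\,|\nabla R_sv|\de s.
\end{equation}
The first bound of Lemma~\ref{lem:R} gives $0\le H\le1$. The second, with the
Cauchy--Schwarz inequality, gives $\int_{\T^d}H\de x\le2/|\ln\alpha|$ at every
time. Integrating
\[
|\Sb|\,H\le\lambda H+(|\Sb|-\lambda)^+
\]
we get \eqref{eq:average}. For the last assertion, take
$\lambda=|\ln\alpha|^{1/2}$ and use $\Sb\in L^1_{t,x}$.
\end{proof}

Pairing a solution with itself shows that the scheme is well defined.

\begin{cor}\label{cor:energy}
Every bounded solution $w$ with viscosity $\e\ge0$ satisfies
\begin{equation}\label{eq:energy}
\|w(t)\|_{L^2}^2-\|w(0)\|_{L^2}^2+2\e\int_0^t\|\nabla w\|_{L^2}^2\de\tau=0
\qquad\text{for all }t\in[0,T],
\end{equation}
where the last term is absent if $\e=0$. Hence $w$ is determined by $w(0)$ and
belongs to $C_tL^2_x$, and also to $L^2_tH^1_x$ if $\e>0$.
\end{cor}

\begin{proof}
Normalize $|w|\le1$ and take $u=v=w$ in \eqref{eq:identity}. By monotone
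convergence on the Fourier side, $2\,\Cm_s(t)$ tends as $s\downarrow0$ to the
left-hand side of \eqref{eq:energy}, which a priori lies in $(-\infty,+\infty]$.
Its $\mu_\alpha$-average has the same limit as $\alpha\to0$, so this limit is
$0$ by Lemma~\ref{lem:key}. Uniqueness follows by linearity. Finally, a weakly
continuous curve in $L^2$ with continuous norm is continuous.
\end{proof}

We may thus write $V^\e_tv_0$ for the viscous solution at time $t$. The operator
$V_t^\e$ is linear, and by \eqref{eq:max} it extends to a contraction of $L^1$.
Pairing the viscous solution with the Lagrangian one now gives the Selection
Theorem.

\begin{thm}\label{thm:main}
If $v_0^\e\in L^\infty(\T^d)$ and $v_0^\e\to u_0$ in $L^1(\T^d)$, then
$v_\e\to\uL$ in $C([0,T];L^1(\T^d))$ as $\e\to0$.
\end{thm}

\begin{proof}
{\bf\emph{Step 1. Data with values $\pm1$.}}
Let $\sigma\colon\T^d\to\{-1,1\}$ be measurable, let $0<\e<1$, and set
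$u(t)=U_t\sigma$ and $v(t)=V_t^\e\sigma$. Then $|u|=1$ and $|v|\le1$, so
$|u-v|=1-uv$. By \eqref{eq:contr} we have $\langle u,(2R_s-I)v\rangle\le1$ and
$|\langle u,\Delta R_sv\rangle|\le1/s$. Together with \eqref{eq:identity}, these
give for every $s>0$
\begin{align*}
\|u(t)-v(t)\|_{L^1}=1-\langle u(t),v(t)\rangle
&\le2\big(1-\langle u(t),R_sv(t)\rangle\big)\\
&\le2\langle\sigma,(I-R_s)\sigma\rangle+\frac{2\e T}{s}+4|\Cm_s(t)|.
\end{align*}
We integrate with respect to $\mu_\e$. The first term in the last line is
nondecreasing in $s$, and $\int(\e/s)\de\mu_\e\le2/|\ln\e|$. Therefore
\begin{equation}\label{eq:main}
\|(V_t^\e-U_t)\sigma\|_{L^1}\le2\langle\sigma,(I-R_{\sqrt\e})\sigma\rangle
+4\left(\frac{T}{|\ln\e|}+\int|\Cm_s(t)|\de\mu_\e(s)\right).
\end{equation}
By Lemma~\ref{lem:key}, the right-hand side tends to $0$ uniformly in $t$.

{\bf\emph{Step 2. General data.}}
Every simple function $f$ is a finite linear combination of functions with
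values $\pm1$, so $\sup_t\|(V_t^\e-U_t)f\|_{L^1}\to0$. Since $V_t^\e$ and $U_t$
are contractions of $L^1$,
\begin{equation}\label{eq:triangle}
\|v_\e(t)-\uL(t)\|_{L^1}\le\|v_0^\e-u_0\|_{L^1}+2\|u_0-f\|_{L^1}
+\|(V_t^\e-U_t)f\|_{L^1}.
\end{equation}
Take the supremum over $t$, let $\e\to0$, and then let $f\to u_0$ in $L^1$. This
proves uniform convergence. Each $v_\e$ is continuous in $L^1$ by
Corollary~\ref{cor:energy}, and hence so is $\uL$.
\end{proof}

\begin{remark}[Vanishing of the dissipation]
Suppose that $v_0^\e\to u_0$ in $L^2$. Theorem~\ref{thm:main} and Fatou's lemma
give $\liminf_\e\|v_\e(T)\|_{L^2}\ge\|\uL(T)\|_{L^2}=\|u_0\|_{L^2}$. By
\eqref{eq:energy} it follows that $\e\int_0^T\|\nabla v_\e\|_{L^2}^2\de t\to0$.
\end{remark}

\section{Rates of convergence}\label{sec:rates}

Estimate \eqref{eq:main} is already quantitative. To extend it to any datum, we
integrate it over the level sets. Define
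\[
\omega(r):=\sup_{|z|\le r}\|u_0(\cdot+z)-u_0\|_{L^1},
\qquad C_d:=2+2\sqrt{2d}.
\]
The function $\omega$ is continuous, nondecreasing and subadditive, and
$\omega(0)=0$. In particular $\omega(\theta r)\le(1+\theta)\omega(r)$ for
$\theta\ge0$.

\begin{prop}\label{prop:rate}
Let $u_0\in L^1(\T^d)$, $v_0^\e\in L^\infty(\T^d)$, $0<\e<1$ and $M\ge0$. Then
\begin{multline}\label{eq:rate}
\sup_{t\in[0,T]}\|v_\e(t)-\uL(t)\|_{L^1}
\le\|v_0^\e-u_0\|_{L^1}+2\|(|u_0|-M)^+\|_{L^1}\\
+C_d\,\omega(\e^{1/4})+4M\rho(\e),
\end{multline}
where $\rho$ can be chosen as follows.
\begin{itemize}
\item[$(i)$] With no further assumption on $\b$,
\[
\rho(\e)=\inf_{\lambda\ge0}\left\{\frac{(1+2\lambda)T}{|\ln\e|}
+\|(|\Sb|-\lambda)^+\|_{L^1_{t,x}}\right\}.
\]
\item[$(ii)$] If $\Sb\in L^1_tL^p_x$ with $1<p\le\infty$, in particular if
$\b\in L^1_tW^{1,p}_x$,
\[
\rho(\e)=\frac{T+4\pi p'\|\Sb\|_{L^1_tL^p_x}}{|\ln\e|}.
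\]
\end{itemize}
\end{prop}

\begin{proof}
{\bf\emph{Step 1. The large bracket in \eqref{eq:main} is at most $\rho(\e)$.}}
In case $(i)$ this is \eqref{eq:average}. In case $(ii)$ we use
Lemma~\ref{lem:square}, which states that
\[
\Big\|\int_0^\infty|\nabla R_sf|^2\de s\Big\|_{L^{p'}}\le2\pi p'
\qquad\text{whenever }|f|\le1.
\]
By the Cauchy--Schwarz inequality, the weight in \eqref{eq:H} with $\alpha=\e$
satisfies $\|H\|_{L^{p'}}\le4\pi p'/|\ln\e|$ at every time. H\"older's
inequality in \eqref{eq:H} then gives the claim.

{\bf\emph{Step 2. Level sets.}}
Let $f=\max\{-M,\min\{u_0,M\}\}$. Let $\sigma_a$ be equal to $1$ on $\{u_0>a\}$
and to $-1$ elsewhere. Then
\[
f=\frac12\int_{-M}^M\sigma_a\de a,\qquad
\frac12\int_{-M}^M\big(1-\sigma_a(x)\sigma_a(y)\big)\de a\le|u_0(x)-u_0(y)|.
\]
By \eqref{eq:R} we can write
$R_sg(x)=\int_{\R^d}g(x+\sqrt s\,z)\kappa(z)\de z$, where
$\kappa=\int_0^\infty e^{-r}\Gamma_r\de r$ is a probability density with second
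moment $2d$. Hence
\[
\frac12\int_{-M}^M\langle\sigma_a,(I-R_s)\sigma_a\rangle\de a
\le\int_{\R^d}\omega(\sqrt s\,|z|)\kappa(z)\de z
\le(1+\sqrt{2d})\,\omega(\sqrt s).
\]
Since $V_t^\e-U_t$ is linear and bounded on $L^1$, estimate \eqref{eq:main} and
Step~1 yield
\[
\|(V_t^\e-U_t)f\|_{L^1}\le\frac12\int_{-M}^M\|(V_t^\e-U_t)\sigma_a\|_{L^1}\de a
\le C_d\,\omega(\e^{1/4})+4M\rho(\e).
\]
We conclude by \eqref{eq:triangle}, which holds for every $f\in L^1$.
\end{proof}

The rates of \cite[Proposition 5.1 and Corollary 5.2]{BCC} are special cases.

\begin{cor}\label{cor:rate}
Let $\b\in L^1_tW^{1,p}_x$ with $p>1$, let $u_0\in L^\infty(\T^d)$, and suppose
that $\delta:=\max\{\sqrt\e,\|v_0^\e-u_0\|_{L^1}\}<1$. For $1\le q<\infty$,
\begin{equation}\label{eq:Lq}
\sup_{t\in[0,T]}\|v_\e(t)-\uL(t)\|_{L^q}^q
\le C\big(\|u_0\|_{L^\infty}+\|v_0^\e\|_{L^\infty}\big)^{q-1}
\left(\delta+\frac1{|\ln\delta|}+\omega(\sqrt\delta)\right),
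\end{equation}
where $C$ depends only on $d$, $T$, $p$, $\|u_0\|_{L^\infty}$ and
$\|\nabla\b\|_{L^1_tL^p_x}$. If moreover $v_0^\e=u_0\in BV(\T^d)$, for example
$v_0^\e=u_0\in H^1(\T^d)$, then
\begin{equation}\label{eq:L2}
\sup_{t\in[0,T]}\|v_\e(t)-\uL(t)\|_{L^2}^2
+\e\int_0^T\|\nabla v_\e\|_{L^2}^2\de t\le\frac{C}{|\ln\e|},
\end{equation}
where $C$ also depends on the total variation $|Du_0|(\T^d)$.
\end{cor}

\begin{proof}
Take $M=\|u_0\|_{L^\infty}$ in \eqref{eq:rate}, and note that
$\e^{1/4}\le\sqrt\delta$ and $|\ln\e|\ge|\ln\delta|$. This gives \eqref{eq:Lq}
for $q=1$. The other cases follow from
$\|w\|_{L^q}^q\le\|w\|_{L^\infty}^{q-1}\|w\|_{L^1}$.

For a $BV$ datum we have $\omega(r)\le r|Du_0|(\T^d)$, so the distance in $L^1$
and the squared distance in $L^2$ are at most $C/|\ln\e|$. Finally, by
\eqref{eq:energy},
\[
2\e\int_0^T\|\nabla v_\e\|_{L^2}^2\de t
=\|\uL(T)\|_{L^2}^2-\|v_\e(T)\|_{L^2}^2\le2M\|\uL(T)-v_\e(T)\|_{L^1}.\qedhere
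\]
\end{proof}

For $q>1$ some control of $v_0^\e$ beyond $L^1$ is necessary, as one sees at
$t=0$; a uniform bound is implicit in the interpolation step of \cite{BCC}. We
do not claim that the exponent in \eqref{eq:L2} is optimal. For logarithmically
regular data, the finer analysis of \cite{MeS} gives the $L^2$ rate
$|\ln\e|^{-a}$ for every $a<p/2$.

We end by deducing two companion estimates of \cite{BCC}. Neither was used
above.

\begin{remark}[Convergence of stochastic flows]
Let $\bm Y_t^\e$ be the backward stochastic flow from time $t$ to time $0$
considered in \cite{BCC}, so that $V_t^\e f=\E[f\circ\bm Y_t^\e]$. If $\sigma$
takes the values $\pm1$, then
\[
\E|\sigma\circ\bm Y_t^\e-\sigma\circ\X_t^{-1}|
=1-(V_t^\e\sigma)(U_t\sigma)=|(V_t^\e-U_t)\sigma|.
\]
The functions $\sigma_{i,a}(x)=\operatorname{sgn}\sin(2\pi(x_i-a))$ have modulus
$\omega(r)\le4r$ and satisfy
$4\,\mathsf d(x,y)\le\sum_{i=1}^d\int_0^1|\sigma_{i,a}(x)-\sigma_{i,a}(y)|\de a$.
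Applying \eqref{eq:rate} to each of them, we get
\[
\int_{\T^d}\E\big[\mathsf d(\bm Y_t^\e,\X_t^{-1})\big]\de x
\le d\,\big(C_d\,\e^{1/4}+\rho(\e)\big).
\]
The initial time $0$ can be replaced by any other. This recovers
\cite[Lemma 4.1]{BCC}, without the assumption $\b\in L^q_{t,x}$ when $p=1$.
\end{remark}

\begin{remark}[Two positive viscosities]
Let $\b\in L^1_tW^{1,p}_x$ with $p>1$. Let $u,v$ be the solutions with
viscosities $0<\e_1<\e_2$ and the same datum $u_0$, where $|u_0|\le M$ and
$\eta:=\e_2-\e_1\le1/16$. Denote by $A$ and $B$ the norms of $\nabla u$ and
$\nabla v$ in $L^2((0,t)\times\T^d)$. Letting $s\to0$ in \eqref{eq:identity} as
in Corollary~\ref{cor:energy} gives
$\langle u(t),v(t)\rangle\ge\|u_0\|_{L^2}^2-(\e_1+\e_2)AB$. With
\eqref{eq:energy}, this implies
\begin{align*}
\|u(t)-v(t)\|_{L^2}^2&\le2(\e_1+\e_2)AB-2\e_1A^2-2\e_2B^2\\
&\le2(\sqrt{\e_2}-\sqrt{\e_1})^2AB\le\frac{M^2\eta^2}{4\e_1^2}.
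\end{align*}
We use this bound if $\e_1\ge\sqrt\eta$. Otherwise both viscosities are at most
$2\sqrt\eta$, and we compare $u$ and $v$ with $\uL$ by \eqref{eq:rate}. In
either case
\[
\sup_{t\in[0,T]}\|u(t)-v(t)\|_{L^1}
\le C\left(\frac1{|\ln\eta|}+\omega(\eta^{1/8})\right),
\]
with $C$ as in \eqref{eq:Lq}. This is the estimate of
\cite[Proposition 5.4]{BCC}.
\end{remark}

\appendix

\section{An elementary bound for the square function}

The next lemma is needed only for the rate in Proposition~\ref{prop:rate}$(ii)$.
Exponential integrability of Littlewood--Paley functions of bounded functions is
classical; see for instance \cite{Leck}. The proof below is a Bellman-type
version of the martingale approach to these inequalities \cite{Meyer}.

\begin{lem}\label{lem:square}
Let $|f|\le1$ and $Q:=\int_0^\infty|\nabla R_sf|^2\de s$. Then
$\int_{\T^d}e^{Q/(2\pi)}\de x\le2$, and $\|Q\|_{L^q}\le2\pi q$ for
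$1\le q<\infty$.
\end{lem}

\begin{proof}
{\bf\emph{Step 1. The heat semigroup.}}
Suppose first that $f$ is smooth. Fix $N>0$, and for $0\le t\le N$ set
\[
h_t:=|\nabla P_tf|^2,\qquad w_t:=2-(P_tf)^2\in[1,2],\qquad
F_t:=\int_t^NP_{r-t}h_r\de r.
\]
Then $\partial_tw=\Delta w+2h$ and $\partial_tF=-\Delta F-h$. Integrating by
parts,
\[
\frac{\mathrm d}{\mathrm dt}\int_{\T^d}e^Fw\de x
=\int_{\T^d}e^F\big[(2-w)h+w|\nabla F|^2\big]\de x\ge0.
\]
Since $F_N=0$ and $1\le w\le2$, it follows that $\int_{\T^d}e^{F_0}\de x\le2$.
Jensen's inequality gives $P_rh_r\ge|\nabla P_{2r}f|^2$. Letting $N\to\infty$,
we obtain
\[
\int_{\T^d}e^{G/2}\de x\le2,\qquad G:=\int_0^\infty|\nabla P_tf|^2\de t.
\]
For general $f$, apply this to $P_\tau f$ and let $\tau\downarrow0$, using
monotone convergence.

{\bf\emph{Step 2. The resolvent.}}
By \eqref{eq:R} and Minkowski's inequality in $L^2(\mathrm ds)$,
\[
Q^{1/2}\le\int_0^\infty e^{-r}
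\Big(\int_0^\infty|\nabla P_{rs}f|^2\de s\Big)^{1/2}\de r
=G^{1/2}\int_0^\infty e^{-r}r^{-1/2}\de r=(\pi G)^{1/2}.
\]
This proves the exponential bound. The bound in $L^q$ follows from the
inequality $y^q\le(q/e)^qe^y$ for $y\ge0$, applied to $y=Q/(2\pi)$.
\end{proof}

\end{document}
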